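\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\emph}{\textbf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reconfiguration of Connected Partitions of Planar Graphs:\\ Three Districts Are Easy, Four Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-district map} divides the vertices of a graph into $k$ connected parts, and a \emph{switch} passes from one such map to another by reassigning a single vertex. Akitaya et al.\ proved that it is PSPACE-complete to decide whether two maps are joined by switches, both for planar graphs with unboundedly many districts and for nonplanar graphs with two districts. They left open the case of planar graphs with a constant number of districts.
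We settle this case for every $k$. For each fixed $k\geq 4$ the problem is PSPACE-complete, even on induced subgraphs of the square grid of maximum degree~3. For $k\leq 3$ it can be solved in polynomial time on all planar graphs. The largest diameter of a component of the configuration space changes from polynomial to $2^{\Omega(\sqrt n)}$ at the same threshold. The algorithm also solves Disjoint Paths Reconfiguration for two and for three paths in planar graphs, answering a question of Ito et al.\ in these cases.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A districting plan is often judged against a large sample of alternatives, produced by a random walk that keeps reassigning precincts to neighboring districts~\cite{Fifield}. The walk only sees plans that it can reach from its starting point, so one would like to know which plans these are.

Akitaya et al.~\cite{Source} studied this question through the \emph{switch graph} $\Gamma_k(G)$. Its nodes are the partitions of a graph $G$ into $k$ connected districts, and its edges correspond to reassigning one vertex. They determined when $\Gamma_k(G)$ is connected. They also considered the \emph{connectedness problem}, which asks whether two given maps lie in the same component of $\Gamma_k(G)$, and proved it PSPACE-complete in two settings. In the first, $G$ is planar of maximum degree~6, but $k$ grows linearly with $G$. In the second, $k=2$, but $G$ is not planar. In applications the graph is planar or nearly so, and at the same time the districts are few. The complexity for planar graphs and constant $k$ is the first open problem in~\cite[Section~6]{Source}.

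\smallskip\noindent\textbf{Our Results.}
We determine this complexity for every $k$. Let $G$ be a connected planar graph with $n$ vertices.
\begin{enumerate}
\item \textbf{At Most Three Districts.} For $k\leq 3$, the connectedness problem is solvable in polynomial time, and a sequence of switches can be found whenever one exists (Theorem~\ref{thm:easy}).
\item \textbf{Four or More Districts.} For every fixed $k\geq 4$, the problem is PSPACE-complete, even if $G$ is an induced subgraph of the square grid of maximum degree~3 (Theorem~\ref{thm:hard}). Unless $\mathrm{P}=\mathrm{PSPACE}$, neither the number of districts nor the degree can be lowered.
\item \textbf{Diameter.} For $k\leq 3$, every component of $\Gamma_k(G)$ has diameter $n^{O(1)}$. For every fixed $k\geq 4$, a component can have diameter $2^{\Omega(\sqrt n)}$ (Corollary~\ref{cor:diam}).
\item \textbf{Disjoint Paths.} For at most three disjoint paths in $G$, one can decide in polynomial time whether they can be rerouted, one path at a time, into given target paths (Corollary~\ref{cor:paths}).
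\end{enumerate}

\smallskip\noindent\textbf{Related Previous Work.}
Ito et al.~\cite{Ito} introduced Disjoint Paths Reconfiguration. They proved it PSPACE-complete for two paths in general graphs and for unboundedly many paths in planar graphs, and solved the planar instances in which all paths run between two faces. They asked whether the planar problem is polynomial for a fixed number of paths, even for two. They also characterized reconfigurability of curves in the plane, where there is no shortage of room, using a free group and the automorphisms that underlie our twists. For recombination moves with constraints on district sizes, planar hardness is known already for three districts~\cite{Recom}. Our model, like that of~\cite{Source}, has no size constraints. Najt, DeFord, and Solomon~\cite{Najt} study the related problem of sampling connected partitions.

Our algorithm builds on Schrijver's encoding of disjoint paths by flows over a free group, and uses his cohomology feasibility algorithm as a subroutine~\cite{Schrijver}. The principle that a greedy reconfiguration can only be stopped by a tight closed walk comes from work on recoloring by Cereceda, van den Heuvel, and Johnson~\cite{CHJ} and by Wrochna~\cite{Wrochna}. Our reduction takes three ingredients from~\cite{Source}: it starts from Nondeterministic Constraint Logic~\cite{HD}, it ties down districts with leaves, and it lets districts compete for alternative routes. Their planar reduction uses separate districts in each gadget. Ours replaces these by two long cycles, each of which may be interrupted in only one place at a time.

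\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} translates district maps into systems of disjoint connected sets. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:hard}, which is independent of it, gives the hardness proof. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}
\label{sec:pre}

A vertex set is \emph{connected} if it induces a connected subgraph. A \emph{$k$-district map} of a connected graph $G$ is an unordered partition of $V(G)$ into $k$ nonempty connected sets, its \emph{districts}. A \emph{switch} moves one vertex to another district so that the result is again a $k$-district map. Switches are reversible. We assume $k\geq 2$ throughout. A \emph{leaf block} is a block of $G$ that contains exactly one cut vertex. Its other vertices form its \emph{interior}, which is nonempty and connected.

\subsection{Linkages}

Let $P_1,\ldots,P_p$ be disjoint vertex sets of size at least two. The vertices of $P_i$ are the \emph{pins} of \emph{color} $i$. A \emph{linkage} is a tuple $U=(U_1,\ldots,U_p)$ of disjoint connected sets with $P_i\subseteq U_i$. Two linkages are \emph{adjacent} if they differ in at most one coordinate, and \emph{equivalent} if a sequence of adjacent linkages joins them. The coordinatewise union of two adjacent linkages is a linkage. A linkage is equivalent to every linkage that contains it.

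The next lemma shows that it does not matter how the remaining vertices are distributed.

\begin{lemma}\label{lem:extend}
Let $S_1,\ldots,S_k$ be disjoint nonempty connected sets in a connected graph $G$, whose union $S$ meets the interior of every leaf block. There is a $k$-district map $\{V_1,\ldots,V_k\}$ with $S_i\subseteq V_i$ for all $i$. Any two such maps are joined by at most $n^2$ switches, computable in polynomial time.
\end{lemma}
\begin{proof}
To obtain a map, grow the sets one vertex at a time. Now let $\{V_i\}$ and $\{V_i'\}$ be two such maps. By hypothesis, for every $c\notin S$, each component of $G-c$ meets $S$.

If $S\neq V(G)$, choose $i$ and a vertex $v\in V'_i\setminus S$ adjacent to $S_i$. It suffices to bring $v$ into $V_i$ by at most $n$ switches that move no vertex of $S$, since we can then add $v$ to $S_i$ and repeat. Suppose that $v\in V_j$ with $j\neq i$. If $v$ is not a cut vertex of $G[V_j]$, switch it to $V_i$. Otherwise some component $X$ of $G[V_j]-v$ misses $S_j$. The graph $G[V_j]$ has a leaf block with interior $I\subseteq X$ and cut vertex $c\in X\cup\{v\}$. As $I\cup\{c\}$ misses $S$, the set $I$ is not a component of $G-c$. Hence some vertex of $I$ has a neighbor in another district, and we switch it there. This shrinks $V_j$, and we try again.
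\end{proof}

\subsection{Frames}

A district is \emph{unshrinkable} if it contains at least two leaf blocks; see~\cite[Lemmas~2 and~3]{Source}. No switch removes a vertex of these blocks from the district: an interior vertex has no neighbor in another district, and removing the cut vertex would disconnect the district. By reversibility, no switch creates an unshrinkable district or gives one a further leaf block. Thus the family of sets of leaf blocks contained in the unshrinkable districts is invariant. We call it the \emph{type} of the map.

Fix a type with $p$ sets. Form $P_i$ by choosing one interior vertex from each leaf block in the $i$th set, and call all other leaf blocks \emph{open}. A \emph{frame} $(U,T)$ consists of a linkage $U$ and a set $T$ of $k-p$ further vertices, called \emph{tokens}, such that the interior of every open leaf block contains a token. A \emph{move} replaces $U$ by an adjacent linkage, or slides a token along an edge to an unused vertex, provided that the result is a frame. A map \emph{extends} $(U,T)$ if the sets $U_i$ and the tokens are contained in $k$ distinct districts.

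\begin{lemma}\label{lem:frames}
Every map of the given type extends a frame. If two such maps extend frames $\sigma$ and $\sigma'$, then the maps are joined by switches if and only if $\sigma$ and $\sigma'$ are joined by moves. A sequence of moves can be converted into a sequence of switches in polynomial time.
\end{lemma}
\begin{proof}
Let $\Pi$ be a map of the given type. If an open leaf block is not contained in one district, then some district lies inside its interior. The frames extended by $\Pi$ are therefore obtained as follows. Choose a connected set $U_i\supseteq P_i$ in each unshrinkable district. In every other district choose a token, placing it in the interior of the leaf block contained in that district if there is one. Such choices exist, and any two are joined by moves.

Suppose that a switch moves $v$. Then $v$ is not interior to a leaf block contained in its district, and the rest of that district is nonempty and connected. So $\Pi$ extends a frame that avoids $v$, and the new map extends the same frame. This proves the forward direction.

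Conversely, two frames that differ by a move have a common extension. To see this, apply Lemma~\ref{lem:extend} to the union of the two linkages and to the tokens, treating the two positions of a sliding token as one set. By the same lemma, any two extensions of one frame are joined by switches.
\end{proof}

\section{Connectedness for at Most Three Districts}
\label{sec:alg}

\begin{theorem}\label{thm:easy}
Given a connected planar graph $G$ and two $k$-district maps with $k\leq 3$, one can in polynomial time find a sequence of switches between them or decide that none exists.
\end{theorem}

We may assume that the maps have the same type, and we work with frames. Suppose that $p\leq 1$. Then any two frames with the same tokens are at most one move apart. A slide to a vertex $w\notin T$ is possible, for a suitable linkage, exactly when the new token set meets the interiors of all open leaf blocks and, if $p=1$, the set $P_1$ lies in one component of $G-(T\cup\{w\})$. A search over the $O(n^3)$ token sets solves the problem.

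The remaining cases are $(p,k)=(2,2)$, $(2,3)$, and $(3,3)$. They are settled by Lemmas~\ref{lem:two}, \ref{lem:token}, and~\ref{lem:three}, respectively. From now on $p\in\{2,3\}$ and $G$ is embedded in the sphere. Statements about linkages and flows do not require $G$ to be connected; the dual graph is connected in any case.

\subsection{Flows and Potentials}

Give one pin of $P_i$ the supply $1-|P_i|$, and give its other pins the supply~1. A \emph{flow} $\phi$ is a tuple of integer flows $\phi_1,\ldots,\phi_p$ on the edges of $G$ with two properties. The net outflow of $\phi_i$ equals the supply on $P_i$ and is zero elsewhere, and no vertex is incident to the supports of two different $\phi_i$. A vertex incident to the support of $\phi_i$ has \emph{color} $i$. No nonempty proper subset of $P_i$ has total supply zero, so $P_i$ lies in one component of the support of $\phi_i$. These components form a linkage $U(\phi)$. Conversely, given a linkage $U$ and a spanning tree of each $G[U_i]$, there is a unique flow supported on these trees. We call it a \emph{tree flow} of $U$.

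Let $F$ be the free group on $g_1,\ldots,g_p$. Its elements are written out in full as reduced words, and running times count the lengths of the input words. The letters $g_i^{\pm1}$ have color $i$, and a \emph{syllable} is a maximal subword of one color. Let $L=\bigcup_i\langle g_i\rangle$ be the set of words with at most one syllable.

A \emph{labeling} assigns an element of $F$ to each directed edge of the dual graph, with opposite directions receiving inverse elements. The \emph{value} $\phi(W)$ of a dual walk $W$ is the product of its labels. We identify a flow with the labeling in which crossing an edge that carries $m$ units of $\phi_i$ from left to right has value $g_i^m$.

A \emph{passage} at a vertex $v$ is a dual walk that circles $v$ in either direction and crosses between $1$ and $\deg(v)$ consecutive edges. In a flow, every passage has its value in $L$. A passage has \emph{color} $i$ if its value is a nontrivial power of $g_i$. A face is incident to a vertex of color $i$ if and only if a passage of color $i$ starts at that face. A flow is \emph{small} if the values of all passages have length at most $n$. Tree flows are small, because each exponent is, up to sign, the total supply of a subset of some $P_i$.

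A \emph{potential} is a function $h$ from the faces to $F$. It transforms a labeling $\phi$ into the labeling
\[
\phi^h(W)=h(f)^{-1}\phi(W)\,h(f')\qquad\text{for every dual walk $W$ from $f$ to $f'$.}
\]
The labelings $\phi^h$ form the \emph{class} $[\phi]$.

\begin{lemma}\label{lem:potential}
Let $\phi$ be a flow.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The labeling $\phi^h$ is a flow if and only if $\phi^h(a)\in L$ for every passage $a$.
\item In that case $h(f)\in\langle g_i\rangle$ for every face $f$ incident to a pin of color $i$, and every value of $h$ has $O(n)$ syllables.
\item For a flow $\psi$ there is at most one $h$ with $\psi=\phi^h$. In polynomial time, one can find it or decide that there is none.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all passages have values in $L$ under $\phi^h$. The nontrivial labels around a vertex then have a common color, since otherwise some passage would have two syllables. The value of a full turn around a vertex is conjugate to its value under $\phi$. Both lie in $L$, so they are equal. This proves~(a). At a pin of color $i$, it also shows that $h(f)$ commutes with a nontrivial power of $g_i$, so $h(f)\in\langle g_i\rangle$.

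Let $\psi=\phi^h$ be a flow, and let $f_1$ and $f_2$ be faces incident to pins of colors 1 and 2. For a dual path $W$ from $f_1$ to any face $f$, we have $h(f)=\phi(W)^{-1}h(f_1)\psi(W)$. This gives the bound in~(b) and shows that $h(f_1)$ determines $h$. For $f=f_2$ we get $\psi(W)=g_1^{-s}\phi(W)g_2^t$, where $h(f_1)=g_1^s$ and $h(f_2)=g_2^t$. Comparing the initial powers of $g_1$ in $\phi(W)$ and $\psi(W)$ determines $s$. So there is only one candidate for $h$, and we can test it.
\end{proof}

A set of words is \emph{hereditary} if it contains 1 and every contiguous subword of each of its members. For example, $L$ is hereditary.

\begin{theorem}[Schrijver~\cite{Schrijver}]\label{thm:cfp}
Suppose we are given a weakly connected digraph and, for each arc $a$, a word $w_a\in F$ and an explicitly listed finite hereditary set $\Lambda_a\subseteq F$. In polynomial time, one can find a function $h$ from the nodes to $F$ with $h(x)^{-1}w_ah(y)\in\Lambda_a$ for every arc $a=(x,y)$, or decide that none exists.
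\end{theorem}

We may also prescribe values of $h$. Add a node $o$ with two loops, having words $g_i$ and sets $\{1,g_i\}$ for $i=1,2$. These force $h(o)=1$. An arc $(o,x)$ with word $w^{-1}$ and set $\{1\}$ then forces $h(x)=w$. We always take faces as nodes and dual walks as arcs. By Lemma~\ref{lem:potential}(a), we can thus search a class for a small flow, subject to further hereditary constraints and prescribed values of the potential.

\subsection{Pushes and Twists}

Let $f$ be a face that is incident to no vertex of a color other than $i$. A \emph{push} at $f$ applies the potential that equals $g_i^{\pm1}$ at $f$ and 1 elsewhere. It adds to $\phi_i$ a unit circulation around $f$, so it produces a flow and is reversible. We write $\phi\approx\psi$ if $\phi$ and $\psi$ are joined by pushes.

A \emph{tight walk} of a flow is a closed dual walk, given as a cyclic sequence of passages, in which every passage has a color and consecutive passages have different colors. Its \emph{junctions} are the faces at which consecutive passages meet. A face is \emph{frozen} if it is a junction of some tight walk. Tight walks are the closed walks in a digraph whose nodes are the $O(n^2)$ passages. Hence the frozen faces, and a tight walk through each, can be found in polynomial time.

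\begin{lemma}\label{lem:tight}
Let $W$ be a tight walk of a flow $\phi$, and let $\phi^h$ be a flow. Then $W$ is tight for $\phi^h$, and the sequence of values of its passages changes by a cyclic shift. If $h=1$ at one junction of $W$, then $h=1$ at all of them. In particular, all flows in a class have the same frozen faces.
\end{lemma}
\begin{proof}
Suppose that $W$ has $m$ passages. Their values are the $m$ syllables of $\phi(W)$, the first and last of which have different colors. By the conjugacy theorem for free products~\cite[Chapter~IV.1]{LS}, every conjugate of this word has at least $m$ syllables, and those with exactly $m$ are its cyclic shifts by whole syllables. The conjugate $\phi^h(W)$ is a product of $m$ elements of $L$, so these are its syllables. If $h=1$ at the junction where $W$ starts, then $\phi^h(W)=\phi(W)$. Every passage then keeps its value, which forces $h=1$ at each successive junction.
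\end{proof}

\begin{lemma}\label{lem:push}
For flows $\phi$ and $\psi=\phi^h$, we have $\phi\approx\psi$ if and only if $h=1$ on all frozen faces. The pushes can be found in polynomial time.
\end{lemma}
\begin{proof}
A frozen face is incident to two colors and cannot be pushed. Necessity therefore follows from Lemma~\ref{lem:tight} and the uniqueness of $h$.

For sufficiency, suppose that $h$ is nontrivial. It is enough to find a face $f$ with $h(f)\neq1$ at which we can push the first letter of $h(f)$, since this shortens the remaining potential. If we cannot do so at $f$, then there is a passage $a$ from $f$ to some face $f'$ whose color differs from that of the first letter of $h(f)$. We have $h(f')=\phi(a)^{-1}h(f)\psi(a)$. As $\psi(a)\in L$, the word $h(f)\psi(a)$ is empty or begins with the same color as $h(f)$. Hence $h(f')$ is nonempty and begins with the color of $a$. If no face can be pushed, we continue from $f'$ indefinitely, with consecutive passages of different colors. When a passage repeats, we have a tight walk with $h\neq1$ at its junctions, a contradiction.
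\end{proof}

For $p=3$ we need a second operation. Whenever a color $i$ is fixed, we write $j=i+1$ and $l=i+2$, modulo~3. A flow is \emph{$i$-separated} if no face is incident to both a vertex of color $j$ and a vertex of color $l$. Equivalently, the value of every concatenation of two passages lies in the hereditary set of words that have at most two syllables and do not use both $j$ and $l$.

Let $\alpha_i$ be the automorphism of $F$ that sends $g_j$ to $g_ig_jg_i^{-1}$ and fixes $g_i$ and $g_l$. For an $i$-separated flow $\phi$, put $z(f)=g_i$ if $f$ is incident to a vertex of color $j$, and $z(f)=1$ otherwise. The \emph{$i$-twist} of $\phi$ by $t\in\mathbb Z$ is
\[
\tau_i^t\phi=(\alpha_i^t\circ\phi)^{z^t}.
\]
Edges at a vertex of color $j$ have $z=g_i$ on both sides, and edges at a vertex of color $l$ have $z=1$ on both sides. All these edges keep their labels. Thus the twist leaves $\phi_j$ and $\phi_l$ unchanged, and adds to $\phi_i$ a circulation of $t$ units around every face with $z\neq1$. The result is an $i$-separated flow, and $\tau_i^s\tau_i^t=\tau_i^{s+t}$. Automorphisms of $F$ act on classes by composition, and $[\tau_i^t\phi]=\alpha_i^t[\phi]$.

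A flow is \emph{reachable} from $\phi$ if it can be obtained from $\phi$ by pushes and, when $p=3$, twists.

\begin{lemma}\label{lem:moves}
Let $\phi$ and $\psi$ be tree flows of linkages $U$ and $U'$. Then $U$ and $U'$ are equivalent if and only if $\psi$ is reachable from $\phi$. In that case $\psi$ can be reached by a sequence in which every twist is applied to a small flow.
\end{lemma}
\begin{proof}
A push or twist changes only one $\phi_i$, so it replaces $U(\phi)$ by an adjacent linkage. This gives one direction.

For the other, recall that adjacent linkages are contained in a common linkage. Their tree flows are also tree flows of that linkage. Any two spanning trees of a graph are joined by single edge exchanges. So we may assume that $\phi$ and $\psi$ are tree flows of the same linkage $U$, and that they differ by a multiple of one cycle $C$ in $G[U_i]$.

Every other set of the linkage lies on one side of $C$. If some side contains none of them, we obtain $\psi$ by pushing at all faces on that side. Otherwise $p=3$ and $C$ separates $U_j$ from $U_l$, so $\phi$ is $i$-separated. A twist of the small flow $\phi$ adds the required circulation around all faces incident to color $j$. The other faces on that side of $C$ are incident to neither color $j$ nor color $l$, and we push at these.
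\end{proof}

Tight walks with only two colors can be disposed of in advance.

\begin{lemma}\label{lem:normal}
Given linkages $U$ and $U'$, in polynomial time we can either show that they are not equivalent, or enlarge the pin sets so that the following holds. Both $U$ and $U'$ are still linkages, the linkages equivalent to $U$ are the same as before, and $U$ has a tree flow $\phi$ with this property:
\begin{itemize}
\item[\textup{(N)}] if $\chi$ and $\chi^h$ are flows whose class contains a flow reachable from $\phi$, then $h=1$ at the junctions of every two-colored tight walk of $\chi$.
\end{itemize}
\end{lemma}
\begin{proof}
The passages of a two-colored tight walk keep their values under a push, since the junctions are frozen. They also keep their values under an $i$-twist. Indeed, the two colors must then be $\{i,j\}$ or $\{i,l\}$, so $z$ is constant on the junctions. By reversibility, all flows reachable from a tree flow $\phi$ of $U$ have the same two-colored tight walks, with the same values.

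Suppose that such a walk has a passage of color $i$ at a vertex $v$ that is not a pin. By Lemma~\ref{lem:moves}, $v$ belongs to the $i$th set of every linkage equivalent to $U$. If $v\notin U'_i$, we reject. Otherwise we add $v$ to $P_i$, recompute the supplies and $\phi$, and repeat. After at most $n$ rounds, all passages of two-colored tight walks are at pins. Every junction of such a walk is then incident to pins of two colors, and (N) follows from Lemmas~\ref{lem:tight} and~\ref{lem:potential}(b).
\end{proof}

For the rest of Section~\ref{sec:alg}, we assume that this preprocessing has been applied to the initial and target linkages $U$ and $U'$, and that $\phi$ is a tree flow of $U$ satisfying~(N).

\subsection{Two Unshrinkable Districts}

\begin{lemma}\label{lem:two}
For $p=2$, one can decide in polynomial time whether two linkages in a planar graph are equivalent, and if so find a sequence joining them.
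\end{lemma}
\begin{proof}
All tight walks are two-colored. By (N) and Lemmas~\ref{lem:push} and~\ref{lem:moves}, the linkages are equivalent if and only if a tree flow of $U'$ lies in $[\phi]$. Lemma~\ref{lem:potential}(c) tests this, and Lemma~\ref{lem:push} provides the sequence.
\end{proof}

\begin{lemma}\label{lem:token}
For $p=2$ and $k=3$, one can in polynomial time find a sequence of moves between two frames in a planar graph, or decide that none exists.
\end{lemma}
\begin{proof}
Let $K=\{v,w\}$ be an edge that contains no pin. We first compute a list $\mathcal L_K$ of linkages of $G-K$ with the following property: every linkage that avoids $K$ and is equivalent to $U$ in $G$ is equivalent in $G-K$ to a member of $\mathcal L_K$.

A tree flow $\chi$ of such a linkage is small, lies in $[\phi]$, and vanishes on the edges incident to $K$. Use Theorem~\ref{thm:cfp} to find one flow $\psi$ with these three properties. If there is none, the list is empty. The potential between any two flows with these properties is constant on the faces incident to $K$. These faces merge into one face $f_K$ of $G-K$, so it is also a potential on $G-K$. A tight walk in $G-K$ without a junction at $f_K$ yields a tight walk in $G$ with the same junctions, and by (N) the potential is trivial there.

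If $f_K$ is not frozen for $\psi$ in $G-K$, then $\chi\approx\psi$ in $G-K$ by Lemma~\ref{lem:push}, and we take $\mathcal L_K=\{U(\psi)\}$. Otherwise choose a tight walk $W$ that starts at $f_K$ and has $m=O(n^2)$ passages. Write $\chi=\psi^h$. By Lemma~\ref{lem:tight}, conjugating $\psi(W)$ by $h(f_K)$ has the same effect as conjugating it by one of its prefixes $q$. Therefore $h(f_K)=\rho^eq$ for an integer $e$, where $\rho$ is the primitive root of $\psi(W)$, which generates its centralizer. The word $\rho$ is cyclically reduced and uses both colors, so Lemma~\ref{lem:potential}(b) gives $|e|=O(n+m)$. Hence there are polynomially many candidates for $h(f_K)$.

For each candidate, use Theorem~\ref{thm:cfp} to look for a flow $\psi^{h'}$ with the three properties and with that value of $h'(f_K)$. If one exists, add its linkage to $\mathcal L_K$. For the correct candidate, the potential between $\psi^{h'}$ and $\chi$ is trivial at $f_K$. By Lemma~\ref{lem:tight} and the previous paragraphs, it is trivial at all frozen faces of $G-K$. So $\psi^{h'}\approx\chi$ in $G-K$, as required.

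Now form an auxiliary graph on frames. It contains the initial and target frames. For every edge $K=\{v,w\}$ whose ends are both permitted token positions, and every $U^*\in\mathcal L_K$, it contains $(U^*,\{v\})$ and $(U^*,\{w\})$, joined by an edge. Two frames with the same token $v$ are also joined if their linkages are equivalent in $G-v$, which we test by Lemma~\ref{lem:two}. Every edge of this graph can be realized by polynomially many moves. Conversely, in any sequence of moves from the initial frame, the linkage present during a slide along $K=\{v,w\}$ is equivalent to a member of $\mathcal L_K$ in $G-K$, and hence in both $G-v$ and $G-w$. So it suffices to search the auxiliary graph.
\end{proof}

\subsection{Three Unshrinkable Districts}

Let $p=3$. Twists now change the class. We show that the classes are arranged in a tree, and that tight walks can obstruct the path through this tree only at its two ends.

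A product $\beta=\alpha_{i_m}^{t_m}\cdots\alpha_{i_1}^{t_1}$ is \emph{reduced} if all $t_r\neq0$ and consecutive indices differ. It follows from McCool's presentation~\cite{McCool} that the $\alpha_i$ generate a free group modulo inner automorphisms. We need an effective version of this fact.

\begin{lemma}\label{lem:word}
Distinct reduced products send $[\phi]$ to distinct classes. Given a flow $\psi$, one can compute in polynomial time a reduced product $\beta$, with $\sum_r|t_r|$ polynomially bounded, such that no other reduced product sends $[\phi]$ to $[\psi]$.
\end{lemma}
\begin{proof}
The support of $\phi$ is a forest, so any two faces are joined by a dual walk that does not cross it. From a fixed base face, follow such a walk to a pin of color $i$ and supply~1, make a full turn, and return. This gives closed walks $\lambda_i$ with $\phi(\lambda_i)=g_i$. The triple of values of $\lambda_1,\lambda_2,\lambda_3$, up to simultaneous conjugation, is an invariant of a class. For $\beta[\phi]$ it is $(\beta(g_1),\beta(g_2),\beta(g_3))$. For every flow, its $i$th entry is conjugate to $g_i$.

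Consider any triple $(y_1,y_2,y_3)$ with $y_i=x_ig_ix_i^{-1}$. In the Cayley tree of $F$, the element $y_i$ translates the line $A_i=x_i\langle g_i\rangle$ by one step. The three lines have no common edges, so each projects to a single vertex of each other line. Let $\theta_i$ be the signed distance along $A_i$ from the projection of $A_l$ to the projection of $A_j$. These three integers are invariant under simultaneous conjugation. We have
\begin{equation}\label{eq:axes}
d(A_j,A_l)\leq d(A_j,A_i)+|\theta_i|+d(A_i,A_l).
\end{equation}
If $\theta_i\neq0$, then the shortest path from $A_j$ to $A_l$ runs along $A_i$. In that case equality holds in~\eqref{eq:axes}, and $\theta_j=\theta_l=0$.

Replacing $\beta$ by $\beta\alpha_i^t$ replaces $y_j$ by $y_i^ty_jy_i^{-t}$, and so $A_j$ by $y_i^tA_j$. This adds $t$ to $\theta_i$ and preserves the distances from $A_i$ to the other two lines. For the empty product, all three integers vanish. By induction, for a nonempty reduced product we have $\theta_{i_1}=t_1$, and the other two vanish. Thus the rightmost factor can be read off the class and removed, which proves the first claim.

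Apply this removal procedure to the triple of $\psi$ until all $\theta_i$ vanish. By~\eqref{eq:axes}, removing a factor with exponent $t$ lowers the sum $D$ of the three pairwise distances by at least $|t|$. Initially $D$ is polynomially bounded. At each stage, a simultaneous conjugation makes all three words have length at most $2D+1$. So the procedure takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:twoindices}
Suppose that a class contains a flow reachable from $\phi$, an $i$-separated flow, and an $i'$-separated flow, where $i\neq i'$. Then any two flows in this class are joined by pushes.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tight}, the cyclic sequence of colors of a tight walk depends only on the class. Each of the two separated flows forbids one pair of colors from being consecutive in that sequence. Only the pair $\{i,i'\}$ remains, so every tight walk is two-colored. Apply (N) and Lemma~\ref{lem:push}.
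\end{proof}

Two flows in the same class may be reachable from each other without being joined by pushes. A twist can unfreeze some faces, and can be undone after pushing at them. The next two lemmas handle such detours. In both, we fix $i$ and write $\tau=\tau_i$.

\begin{lemma}\label{lem:compat}
Let $\chi$ and $\chi'=\chi^h$ be $i$-separated flows. Then $\tau^t\chi\approx\tau^t\chi'$ if and only if $h=1$ on all faces that are frozen for $\tau^t\chi$.
\end{lemma}
\begin{proof}
Let $z$ and $z'$ be the potentials used to twist $\chi$ and $\chi'$. The potential from $\tau^t\chi$ to $\tau^t\chi'$ is
\[
\tilde h(f)=z(f)^{-t}\,\alpha_i^t(h(f))\,z'(f)^t.
\]
Let $W$ be a tight walk of $\tau^t\chi$, and suppose that one of $h$ and $\tilde h$ is trivial at all its junctions. Each junction $f$ is an end of a passage $a$ of $W$ of color $j$ or $l$. Twists do not affect these colors, so in either case $\chi'(a)=\chi(a)$. Hence $z(f)=z'(f)$, and both $h(f)$ and $\tilde h(f)$ are trivial. The claim now follows from Lemma~\ref{lem:push}.
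\end{proof}

\begin{lemma}\label{lem:detour}
Let $\chi$ and $\psi=\chi^h$ be $i$-separated flows, with $\chi$ reachable from $\phi$. In polynomial time, one can find a sequence of pushes and twists from $\chi$ to $\psi$, or decide that none exists.
\end{lemma}
\begin{proof}
Assume that $h$ is nontrivial. Call a potential $h'$ \emph{admissible} if $\chi^{h'}$ is an $i$-separated flow. Admissibility is expressed by polynomially many constraints $h'(f)^{-1}wh'(f')\in\Lambda$ with $\Lambda$ hereditary, and the trivial potential satisfies all of them. Write $h'\preceq h''$ if $h'(f)$ is a prefix of $h''(f)$ for every $f$, and write $h'\wedge h''$ for the facewise longest common prefix.

\smallskip\noindent\textbf{Common Prefixes.}
We claim that a constraint satisfied by $h'$ and $h''$ is satisfied by $h'\wedge h''$. In the Cayley tree, let $x$ be the median of $(x_0,x_1,x_2)=(1,h'(f),h''(f))$, and let $y$ be the median of $(y_0,y_1,y_2)=(w,wh'(f'),wh''(f'))$. We must show that $x^{-1}y\in\Lambda$, and may assume $x\neq y$. At most one $x_r$ lies in the branch at $x$ that contains $y$. At most one $y_r$ lies in the branch at $y$ that contains $x$. For a remaining index $r$, the path from $x_r$ to $y_r$ visits $x$ and then $y$. So $x^{-1}y$ is a subword of $x_r^{-1}y_r\in\Lambda$, proving the claim.

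For each face $f$ with $h(f)\neq1$, we can now compute the least admissible $h'\preceq h$ with $h'(f)\neq1$ by standard propagation (cf.~\cite{JC}). Start with the first letter of $h(f)$ at $f$, and with 1 elsewhere. While some constraint is violated, extend the values at its faces to the least prefixes of $h$ that satisfy it. These exist by the claim, because $h$ satisfies the constraint. Among the resulting potentials, let $h^*$ have the smallest total length, and put $Q=\{f:h^*(f)\neq1\}$. By minimality,
\begin{equation}\label{eq:atom}
h'\wedge h^*\in\{1,h^*\}\qquad\text{for every admissible $h'$.}
\end{equation}

\smallskip\noindent\textbf{A Greedy Step.}
We look for an integer $t$ such that no face of $Q$ is frozen for $\tau^t\chi$. A twist by $t$ changes the exponent of a passage by $0$ or $\pm t$. So it suffices to try $|t|\leq M+1$, where $M$ is the largest length of the value of a passage in $\chi$. If such a $t$ exists, Lemma~\ref{lem:compat} lets us reach $\chi^{h^*}$ by a twist, pushes, and the inverse twist. We replace $\chi$ by $\chi^{h^*}$ and repeat. The accumulated potential is a growing prefix of the original $h$, so the number of steps and all word lengths are polynomial.

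\smallskip\noindent\textbf{Correctness of Rejection.}
Suppose that for every $t$, some face of $Q$ is frozen for $\tau^t\chi$. We show that $\psi$ is not reachable from $\chi$. By Lemma~\ref{lem:compat}, we have $\tau^t\chi\not\approx\tau^t\psi$ for all $t$. By Lemma~\ref{lem:twoindices}, none of the classes $\alpha_i^t[\chi]$ contains an $i'$-separated flow with $i'\neq i$. A sequence from $\chi$ to $\psi$ would therefore use only pushes and $i$-twists, and by Lemma~\ref{lem:word} the amounts of its twists would sum to zero.

Take the flows at which this sequence twists, and twist each of them back into $[\chi]$. We obtain admissible potentials $1=h_0,h_1,\ldots,h_q=h$ and integers $t_r$ with
\[
\tau^{t_r}(\chi^{h_{r-1}})\approx\tau^{t_r}(\chi^{h_r})\qquad(r=1,\ldots,q).
\]
By Lemmas~\ref{lem:tight} and~\ref{lem:compat}, the potentials $h_{r-1}$ and $h_r$ agree on all faces frozen for $\tau^{t_r}\chi$. In particular, they agree on some face of $Q$. Now~\eqref{eq:atom} gives $h_{r-1}\wedge h^*=h_r\wedge h^*$ for every $r$. This is impossible, since $h_0\wedge h^*=1$ and $h_q\wedge h^*=h^*$.
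\end{proof}

Define a subroutine $\textsc{Separate}(\chi,i)$ as follows. If $\chi$ is $i$-separated, it returns $\chi$. Otherwise it returns a small $i$-separated flow $\chi'\approx\chi$, and fails if there is none. By Lemma~\ref{lem:push}, this is an application of Theorem~\ref{thm:cfp} in which the potential is prescribed to be 1 on the frozen faces.

\begin{algorithm}[ht]
\caption{Equivalence of Linkages with Three Colors}\label{alg:three}
\begin{algorithmic}[1]
\State Let $\psi$ be a tree flow of $U'$, and compute $\beta=\alpha_{i_m}^{t_m}\cdots\alpha_{i_1}^{t_1}$ by Lemma~\ref{lem:word}. Put $\chi:=\phi$.
\For{$r=1,\ldots,m$}
\State Put $\chi:=\tau_{i_r}^{t_r}\,\textsc{Separate}(\chi,i_r)$; reject if the subroutine fails.
\EndFor
\State Reject if $[\chi]\neq[\psi]$. Accept if $\chi\approx\psi$.
\State Find $i$ for which $\textsc{Separate}(\chi,i)$ and $\textsc{Separate}(\psi,i)$ both succeed; reject if there is none.
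\State Apply Lemma~\ref{lem:detour} to the two resulting flows, and return its answer.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:three}
For $p=3$, Algorithm~\ref{alg:three} decides in polynomial time whether $U$ and $U'$ are equivalent, and if so finds a sequence joining them.
\end{lemma}
\begin{proof}
In line~3, the length of the value of every passage stays at most $n+\sum_r|t_r|$. Hence all steps take polynomial time. If the algorithm accepts, it has found pushes and twists from $\phi$ to $\psi$, and these give a sequence of linkages.

Suppose that $U$ and $U'$ are equivalent, and let $\Sigma$ be a sequence from $\phi$ to $\psi$ as in Lemma~\ref{lem:moves}. Put $C_r=\alpha_{i_r}^{t_r}\cdots\alpha_{i_1}^{t_1}[\phi]$. By Lemma~\ref{lem:word}, we have $C_m=[\psi]$, and the twists of $\Sigma$ trace a walk from $C_0$ to $C_m$ in the Cayley tree of the free group on $\alpha_1,\alpha_2,\alpha_3$. This walk must use the line $\{\alpha_{i_r}^tC_{r-1}:t\in\mathbb Z\}$. The first twist along that line starts at its point nearest to $C_0$, which is $C_{r-1}$. Thus $C_{r-1}$ contains a small $i_r$-separated flow.

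For $r\geq2$, the current flow $\chi\in C_{r-1}$ is $i_{r-1}$-separated, so line~3 succeeds by Lemma~\ref{lem:twoindices}. For $r=1$, consider the first twist of $\Sigma$. It is applied to a small flow obtained from $\phi$ by pushes. If it is an $i_1$-twist, then line~3 succeeds. If not, line~3 succeeds by Lemma~\ref{lem:twoindices}.

Line~4 does not reject. If we reach line~5, then $\phi\not\approx\psi$. The first twist of a sequence from $\psi$ to $\phi$, chosen as in Lemma~\ref{lem:moves}, shows that $\textsc{Separate}(\psi,i)$ succeeds for some $i$. Also $\textsc{Separate}(\chi,i')$ succeeds for some $i'$: take $i'=i_m$ if $m\geq1$, and use the first twist of $\Sigma$ if $m=0$. Since $\chi\not\approx\psi$, Lemma~\ref{lem:twoindices} forces $i=i'$. So line~5 succeeds and line~6 accepts.
\end{proof}

This completes the proof of Theorem~\ref{thm:easy}. If every $P_i$ has two elements, we may choose a path between them inside each set of a linkage, keeping the path as long as the set is unchanged. Lemmas~\ref{lem:two} and~\ref{lem:three} then give the following.

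\begin{corollary}\label{cor:paths}
Given two systems of at most three vertex-disjoint paths with the same terminal pairs in a planar graph, one can decide in polynomial time whether the first can be transformed into the second by replacing one path at a time, keeping the paths disjoint.
\end{corollary}

\section{PSPACE-Completeness for Four Districts}
\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every fixed $k\geq4$, the connectedness problem for $k$-district maps is PSPACE-complete on planar graphs, even on induced subgraphs of the square grid of maximum degree~3.
\end{theorem}

Membership follows from Savitch's theorem, since a sequence of switches can be guessed one step at a time. We prove hardness for linkages with four colors first, and pass to district maps in Section~\ref{ssec:grid}.

\subsection{Guarded Flips}

In the \emph{guarded flip problem}, we have Boolean variables numbered $1,\ldots,N$. Each variable has two \emph{guards}, each a conjunction of one to three distinct literals on other variables. Flipping a variable is \emph{allowed} if at least one of its guards is true. The question is whether allowed flips lead from one given assignment to another.

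\begin{lemma}\label{lem:guard}
The guarded flip problem is PSPACE-hard.
\end{lemma}
\begin{proof}
An instance of Nondeterministic Constraint Logic (NCL) is a cubic graph with edge weights such that the weights at each vertex are $2,2,2$ or $1,1,2$. An orientation is valid if every vertex has incoming weight at least~2. It is PSPACE-complete to decide whether two valid orientations are joined by single edge reversals through valid orientations~\cite{HD}. We allow edges to be temporarily unoriented, as in~\cite{Viglietta}.

For every edge $e$ and each end $v$ of $e$, take a variable $x_{v,e}$, meaning that $e$ points to $v$. For $e=uv$, allow $x_{v,e}$ to flip when $x_{u,e}=0$ and the other two edges at $v$ give $v$ incoming weight at least~2. This condition is a disjunction of at most two conjunctions of at most three literals; if there is only one, we use it twice. An edge reversal is simulated by two allowed flips. Conversely, starting from a valid orientation, allowed flips keep the incoming weight of every vertex at least~2, and never make both variables of an edge true. If each unoriented edge retains its most recent direction, we obtain a sequence of valid orientations, with at most one reversal per flip.
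\end{proof}

\subsection{The Construction}

Given an instance of the guarded flip problem, we draw a diagram on a cylinder, which we cap off to a sphere. It consists of four disjoint plane graphs $H_1,\ldots,H_4$, with union $H$, and of curves called \emph{wires} that cross them. See Figure~\ref{fig:sector}.

\smallskip\noindent\textbf{Strands.}
Divide the cylinder into \emph{sectors} $0,1,\ldots,N$, numbered cyclically from left to right. Each sector $y$ contains 14 vertical segments, called \emph{strands}, with the following colors.
\begin{center}
\begin{tabular}{l*{14}{c}}
\toprule
position&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
color&2&1&2&3&2&3&2&3&2&3&4&3&2&3\\
name&$a_y$&&$b_y$&&&&&&&$c_y$&&$d_y$&&\\
\bottomrule
\end{tabular}
\end{center}
The four named strands are \emph{soft}. Join $a_y$ to $b_y$ just above strand~2, and $c_y$ to $d_y$ just below strand~11. Join $b_y$ to $a_{y+1}$ below everything between them, and $d_y$ to $c_{y+1}$ above everything between them. This gives two disjoint cycles, of colors 2 and~3. Attach the other strands of color~2 to the first cycle by their lower ends, and the other strands of color~3 to the second cycle by their upper ends. Extend the strands of color~1 to the bottom pole, and those of color~4 to the top pole. Let $H_i$ be the part of color $i$.

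\smallskip\noindent\textbf{Wires.}
A wire \emph{turns at} a strand $s$ if it enters the gap just before $s$, runs vertically, and goes back across the strand it came from. At each turn we attach to $s$ a short horizontal pendant edge of its color, called a \emph{spur}, which crosses the vertical part of the wire. A wire \emph{stops at} $s$ if it does the same but ends on the spur.

Give each variable $y\geq1$ its own horizontal band of the cylinder. In this band, mark two points on strand~6 of sector $y$: an upper \emph{cell} $u_y$ and a lower cell $\ell_y$. Draw the following four wires, called the \emph{locks} of $y$. Positions refer to sector $y$ unless stated otherwise.
\begin{center}
\begin{tabular}{lllll}
\toprule
lock&from&turns at&to&soft strands crossed\\
\midrule
$w_1$&left of $u_y$&14 of sector $y-1$, then 8&right of $u_y$&$a_y,b_y$\\
$w_2$&left of $u_y$&2&left of $\ell_y$&$b_y$\\
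$w_3$&right of $u_y$&11&right of $\ell_y$&$c_y$\\
$w_4$&right of $\ell_y$&13, then 4&left of $\ell_y$&$c_y,d_y$\\
\bottomrule
\end{tabular}
\end{center}
Between their two turns, $w_1$ passes above $u_y$ and $w_4$ passes below $\ell_y$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.85cm,font=\small]
\begin{scope}[blue]
\foreach \x in {5,7,9,13} \draw (\x,-2.7)--(\x,2.2);
\foreach \x in {1,3} \draw[line width=2pt] (\x,-2.2)--(\x,2.2);
\draw (1,2.2)--(1,2.4)--(3,2.4)--(3,2.2);
\draw (3,-2.2)--(3,-2.7)--(14.6,-2.7);
\draw (-0.6,-2.7)--(1,-2.7)--(1,-2.2);
\draw (13,-1.4)--(12.25,-1.4);
\node[right] at (14.6,-2.7) {$H_2$};
\end{scope}
\begin{scope}[red]
\foreach \x in {0,4,6,8,14} \draw (\x,-2.2)--(\x,2.7);
\foreach \x in {10,12} \draw[line width=2pt] (\x,-2.2)--(\x,2.2);
\draw (10,-2.2)--(10,-2.4)--(12,-2.4)--(12,-2.2);
\draw (-0.6,2.7)--(10,2.7)--(10,2.2);
\draw (12,2.2)--(12,2.7)--(14.6,2.7);
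\draw (0,1.4)--(0.75,1.4) (8,1.4)--(7.25,1.4) (4,-1.4)--(4.75,-1.4);
\node[right] at (14.6,2.7) {$H_3$};
\end{scope}
\draw[green!50!black] (2,0)--(2.75,0) (2,2.2)--(2,-3.1) node[right] {$H_1$};
\draw[orange!80!black] (11,0)--(10.25,0) (11,-2.2)--(11,3.1) node[right] {$H_4$};
\begin{scope}[thick,densely dashed]
\draw (6,1.1)--(0.5,1.1)--(0.5,1.7)--(7.5,1.7)--(7.5,1.1)--(6,1.1);
\draw (6,0.5)--(2.5,0.5)--(2.5,-0.5)--(6,-0.5);
\draw (6,0.5)--(10.5,0.5)--(10.5,-0.5)--(6,-0.5);
\draw (6,-1.1)--(12.5,-1.1)--(12.5,-1.7)--(4.5,-1.7)--(4.5,-1.1)--(6,-1.1);
\draw[->] (6,0.8)--(-0.6,0.8) node[left] {tests};
\draw[->] (6,-0.8)--(-0.6,-0.8) node[left] {tests};
\end{scope}
\draw[fill=white] (5.68,0.38) rectangle (6.32,1.22);
\draw[fill=white] (5.68,-0.38) rectangle (6.32,-1.22);
\node at (6,0.8) {$u_y$}; \node at (6,-0.8) {$\ell_y$};
\node at (4.5,1.95) {$w_1$}; \node at (3.5,0.22) {$w_2$};
\node at (8.5,0.22) {$w_3$}; \node at (7.5,-1.97) {$w_4$};
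\foreach \x in {1,...,14} \node at (\x,-3.65) {\x};
\node at (0,-3.65) {14};
\end{tikzpicture}
\caption{Sector $y$, showing only the band of variable $y$. Soft strands are bold, wires are dashed, and cells are enlarged. The returning parts of the tests, above $w_1$ and below $w_4$, are omitted.}
\label{fig:sector}
\end{figure}

For each literal in each guard of $y$, draw one more wire, called a \emph{test}. If the literal is on the variable $z$, the test lies in the band of $z$. It starts on the left side of $u_z$ if the literal is $\neg z$, and on the left side of $\ell_z$ if the literal is $z$.
\begin{itemize}[itemsep=0pt]
\item A test of the first guard runs left until it turns at strand~11 of sector $y$. It then runs right until it stops at strand~13 of sector $y-1$. It crosses exactly the soft strands other than $a_y,b_y,c_y$.
\item A test of the second guard runs left until it turns at strand~13 of sector $y$. It then runs right until it stops at strand~2 of sector $y$. It crosses exactly the soft strands other than $b_y,c_y,d_y$.
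\end{itemize}
The wires can be drawn without crossing each other. The tests at $u_z$ leave horizontally, between $w_1$ and $w_2$. They turn in distinct gaps, all beyond the turn of $w_1$. Order them so that a test that turns earlier runs higher. At its turn, each rises to a common height above $w_1$. From there they run to the right along rising helices of a common slope, which are disjoint. The tests at $\ell_z$ are drawn in the same way, upside down.

\smallskip\noindent\textbf{Nodes and Links.}
The points where wires meet $H$, including the cells, are \emph{nodes}. They cut the wires into \emph{links}. A cell has two \emph{sides}, with several links on each. A node where a wire stops has one side, with one link. Every other node has two sides, with one link on each.

Subdivide $H$ so that every soft strand is a single edge, all nodes are interior to edges, and every edge other than a soft strand contains at most one node. The vertices of $H_i$, including the tips of the spurs, form the pin set $P_i$. Call an edge \emph{empty} if it has no node. Call it \emph{short} if it is not a soft strand and has a node that is not a cell. The diagram has two properties.
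\begin{enumerate}[label=(D\arabic*),itemsep=0pt]
\item Every link joins nodes of different colors, at least one of which is on a short edge.
\item Consider the short edges linked to one soft strand, or to one side of a cell. Any two of them that have the same color are connected in $H$ through such edges and empty edges.
\end{enumerate}
Property (D1) is read off the table of strands. For (D2), the two strands next to a soft strand $s$ have different colors. Every node on these two strands is linked to $s$, because no wire turns or stops at $s$. The remaining short edges linked to $s$ are spurs of these two strands. Finally, the links on one side of a cell go to consecutive nodes of the neighboring strand.

\smallskip\noindent\textbf{The Graph $G_0$.}
Replace a piece of $H$ around each node by internally disjoint paths with the same two ends, one path for each side. We call these paths \emph{routes}. On a soft strand, the pieces are pairwise disjoint and avoid the pins, and the remaining parts become single edges. On any other edge, the piece is the whole edge. A side with $r$ links gets a route with $2r$ inner vertices. These form $r$ disjoint edges, called \emph{contacts}, one for each link in order. Finally, pull the two contacts of each link together along the link and identify them.

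The resulting graph $G_0$ is planar and connected. It has $O(N^2)$ vertices, since there are $O(N)$ wires with $O(N)$ nodes each. Every vertex other than a pin has degree at most~3, and every edge lies on a path between two distinct pins.

\subsection{Proof of Correctness}

A \emph{state} assigns each link to one of its two end nodes, its \emph{owner}. A node \emph{holds} a side if it owns all links on that side. An edge of $H$ is \emph{broken} if one of its nodes holds no side. A state is \emph{legal} if each $H_i$ remains connected when the broken edges are deleted. Equivalently, only soft strands are broken, and at most one of each color.

A wire is \emph{stressed} if both of its ends are on held sides. If a stressed wire has $m$ links, then only $m-2$ of them are left for its $m-1$ inner nodes. Hence:
\begin{itemize}
\item[$(\star)$] in a legal state, every stressed wire crosses a broken soft strand.
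\end{itemize}

\begin{lemma}\label{lem:state}
For every linkage $U$ of $G_0$, there is a legal state in which a cell holds a side if and only if the route of that side is contained in $U_3$.
\end{lemma}
\begin{proof}
Delete the pins from $G_0$, and call the components \emph{rooms}. By (D1), a room is the interior of the gadget replacing a soft strand, or the interior of a route of a cell, or a single contact between two short edges. The \emph{host} of the room is, respectively, the soft strand, the edge containing the cell, or a fixed one of the two short edges. Every link whose contact is in the room joins the host to a short edge of another color.

Let the host have color $i$. The room is \emph{used} if $G_0[U_i]$ contains a path between the ends of the host whose interior lies in the room. In that case fix such a path, and give the host the links whose contacts lie on it. Give all other links, in used and unused rooms, to the end that is not on the host. The statement about cells is then immediate.

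To prove legality, consider a path in some $G_0[U_j]$ that joins two pins and has its interior in a room. It suffices to show that unbroken edges of $H_j$ connect these pins. If $j=i$, they are the ends of the host. The room is then used, and the fixed path contains a full route of every node of the host, so the host is unbroken. Now let $j\neq i$. If the room is used, deleting the fixed path from it leaves only isolated contacts. Our path passes through one of them, so it joins the ends of a short edge that owns the corresponding link. If the room is unused, all short edges linked to it are unbroken, and (D2) applies; for a room consisting of one contact, there is only one such edge besides the host.
\end{proof}

Fix a linkage $U$ and a state as in Lemma~\ref{lem:state}. We say that $U$ \emph{permits} $y=1$ if $u_y$ holds its left side and $\ell_y$ holds its right side. It permits $y=0$ if $u_y$ holds its right side or $\ell_y$ holds its left side. Every cell holds a side, so at least one value is permitted. Let $A(U)$ be the set of assignments all of whose values are permitted. This set depends only on $U$, and can only grow when $U$ grows.

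\begin{lemma}\label{lem:sound}
The set $A(U)$ consists of one assignment, or of two assignments that differ by an allowed flip. In the second case, a soft strand in the sector of the flipped variable is broken.
\end{lemma}
\begin{proof}
Suppose that both values of $y$ are permitted. Then $u_y$ holds its left side and $\ell_y$ holds its right side. If $u_y$ also holds its right side, then $w_1$ and $w_3$ are stressed. By $(\star)$, the broken strands are exactly $c_y$ and one of $a_y,b_y$, so no test of the first guard of $y$ is stressed. Otherwise $\ell_y$ also holds its left side, and $w_2$ and $w_4$ are stressed. The broken strands are then exactly $b_y$ and one of $c_y,d_y$, so no test of the second guard is stressed.

In either case no strand outside sector $y$ is broken. So every other variable has only one permitted value, and none of its locks is stressed. Consider the guard whose tests are not stressed. The node where a test stops always holds its side, so the side where the test starts is not held. For a literal $\neg z$, the cell $u_z$ therefore does not hold its left side, and $z=1$ is not permitted. For a literal $z$, the cell $\ell_z$ holds only its right side. The lock $w_3$ of $z$ is not stressed, so $u_z$ does not hold its right side, and $z=0$ is not permitted. Hence the guard is true.
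\end{proof}

For the converse, associate a linkage with each legal state. Its $i$th set consists of $P_i$ and the routes of all held sides of nodes on unbroken edges of $H_i$. These sets are connected, and they are disjoint because only the owner of a link uses its contact. If two legal states differ in the owner of one link, their linkages are equivalent: first change the set of the color that loses the link, and then that of the color that gains it.

A \emph{plan} is a pair $(\pi,X)$ with the following properties. The set $\pi$ consists of sides of cells, at least one for each cell. The set $X$ consists of soft strands, at most one of each color. Every lock with both ends in $\pi$, and every test that starts in $\pi$, crosses a strand of $X$. A state \emph{follows} the plan if all sides in $\pi$ are held and all broken edges are in $X$. Such a state is legal.

\begin{lemma}\label{lem:plan}
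Every plan is followed by some state, and the linkages of all states that follow it are equivalent. Two plans $(\pi,X)$ and $(\pi',X')$ with $\pi'\subseteq\pi$ and $X'\supseteq X$ give the same equivalence class.
\end{lemma}
\begin{proof}
Cut the wires at their nodes on $X$. Following the plan imposes independent conditions on the pieces. Every inner node of a piece must own a link. An end of a piece must own its link if it is a stop or lies on a side in $\pi$; by the definition of a plan, this applies to at most one end.

Direct each link towards its owner, and read a piece from one end to the other. The condition on inner nodes says that some initial links point forward and all remaining links point backward. If one end must own its link, there is exactly one solution. Otherwise the dividing point is arbitrary, and it can be moved one link at a time. This proves the first statement. For the second, a state that follows $(\pi,X)$ also follows $(\pi',X')$.
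\end{proof}

For an assignment $x$, let $\pi_x$ choose the sides $(\mathrm L,\mathrm R)$ of $(u_y,\ell_y)$ if $y$ is true, and $(\mathrm R,\mathrm L)$ if $y$ is false. Here L and R stand for left and right. No lock has both ends in $\pi_x$, and every test crosses $a_0$ and $d_0$. So $(\pi_x,\{a_0\})$ is a plan.

Let $U^x$ be the linkage of a state that follows this plan. By $(\star)$, no lock is stressed in that state. The locks $w_1$ and $w_4$ then show that every cell holds only its side in $\pi_x$. These are the only routes of cells contained in $U^x_3$, and thus $A(U^x)=\{x\}$.

\begin{lemma}\label{lem:reduction}
Two assignments $x$ and $x'$ are joined by allowed flips if and only if $U^x$ and $U^{x'}$ are equivalent. A sequence of $m$ steps between the linkages yields a sequence of at most $m$ flips.
\end{lemma}
\begin{proof}
Given a sequence of adjacent linkages, choose an assignment in $A(U)$ for each of its members $U$. The choices for consecutive linkages $U$ and $U'$ both lie in $A(U\cup U')$. By Lemma~\ref{lem:sound}, they are equal or differ by an allowed flip.

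Conversely, by symmetry it suffices to treat an allowed flip of $y$ from 0 to~1. We give a sequence of plans from $(\pi_x,\{a_0\})$ to $(\pi_{x'},\{a_0\})$ in which consecutive plans are related as in Lemma~\ref{lem:plan}. The tests of a true guard of $y$ start outside $\pi_x$, at cells of other variables, so they impose no condition.

Suppose that the first guard is true. All other tests cross $a_y$. Keep $\pi_x$ fixed, and change $X$ through
\[
\{a_0\},\quad\{a_0,d_0\},\quad\{d_0\},\quad\{a_y,d_0\},\quad\{a_y\},\quad\{a_y,c_y\}.
\]
Then change the chosen sides of $(u_y,\ell_y)$ through
\[
(\mathrm R,\mathrm L),\quad(\mathrm R,\mathrm{LR}),\quad(\mathrm R,\mathrm R),\quad(\mathrm{LR},\mathrm R),\quad(\mathrm L,\mathrm R).
\]
These are plans, because $w_2$ never has both ends in $\pi$, while $w_1$, $w_3$, and $w_4$ cross $a_y$ or $c_y$. Finally, undo the changes to $X$.

Suppose that the second guard is true. All other tests cross $d_y$. Change $X$ through $\{a_0\}$, $\{a_0,d_y\}$, $\{d_y\}$, $\{b_y,d_y\}$, and then change the sides through
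\[
(\mathrm R,\mathrm L),\quad(\mathrm{LR},\mathrm L),\quad(\mathrm L,\mathrm L),\quad(\mathrm L,\mathrm{LR}),\quad(\mathrm L,\mathrm R).
\]
Here $w_3$ never has both ends in $\pi$, and the other three locks cross $b_y$ or $d_y$. Again, undo the changes to $X$.
\end{proof}

\subsection{District Maps on Grid Graphs of Degree Three}
\label{ssec:grid}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Replace each pin of $G_0$ of degree $d$ by a path $r_0,q_1,r_1,\ldots,q_d,r_d$. The vertices $q_1,\ldots,q_d$ inherit its edges in cyclic order. Attach a leaf to every $r_t$, and declare these leaves to be the new pins of that color. Subdivide one pendant edge by $k-4$ vertices, and attach an \emph{extra leaf} to each of them. We obtain a connected planar graph $G_1$ of maximum degree~3 with $O(N^2)$ vertices.

Let $G$ be any subdivision of $G_1$. Every vertex of $G$ lies on a path between two leaves, so the leaf blocks are exactly the pendant edges. Consider the type whose four sets consist of the pendant edges at the pins of each color. The $k-4$ tokens of a frame must occupy the extra leaves, and can never move. Every map that extends such a frame has this type. By Lemma~\ref{lem:frames}, two such maps are joined by switches if and only if their linkages are equivalent in $G$ with the extra leaves deleted.

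A linkage of $G_0$ lifts to $G$. To each set, add the trees that replace its pins (without extra leaves), and the subdivision vertices of the edges that it induces. Conversely, let $U$ be a linkage of $G$. Each $r_t$ belongs to the set of its own color, since it separates its pin from all other pins. So a path in $G[U_i]$ between two pins uses no vertex $r_t$ of another color, and consequently no vertex $q_t$ of another color. It follows that, in the subgraph of $G_0$ induced by $P_i$ and the non-pin vertices of $G_0$ lying in $U_i$, one component contains all of $P_i$. These components form a linkage of $G_0$, the \emph{restriction} of $U$.

Lifting and restriction act on each coordinate separately, so both preserve adjacency. Restricting a lift gives back the original linkage. Hence maps that extend the lifts of $U^x$ and $U^{x'}$, with tokens on the extra leaves, are joined by switches if and only if $U^x$ and $U^{x'}$ are equivalent. This is PSPACE-hard to decide, by Lemmas~\ref{lem:guard} and~\ref{lem:reduction}.

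It remains to choose $G$. A planar graph of maximum degree at most~4 has a crossing-free drawing on a grid of polynomial size, with edges along grid lines, and such a drawing can be computed in polynomial time~\cite{Valiant}. Scale such a drawing of $G_1$ by a factor of~2. The lattice points on it then induce a subdivision of $G_1$.
\end{proof}

\subsection{Exponential Diameter}

\begin{corollary}\label{cor:diam}
For $k\leq3$ and every connected planar graph $G$ with $n$ vertices, each component of $\Gamma_k(G)$ has diameter $n^{O(1)}$. For every fixed $k\geq4$, there are arbitrarily large planar graphs of maximum degree~3 for which a component has diameter $2^{\Omega(\sqrt n)}$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:easy}. For the second, there are solvable NCL instances of size $N$ that require $2^{\Omega(N)}$ reversals~\cite[Section~4.4]{Source}. Apply our reduction to them with $G=G_1$, so that $n=O(N^2)$. A switch changes the linkage formed by the four unshrinkable districts in at most two steps: remove the vertex from one set, then add it to another. By Lemma~\ref{lem:reduction} and the proof of Lemma~\ref{lem:guard}, each step accounts for at most one reversal.
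\end{proof}

\section{Conclusion}
\label{sec:con}

On planar graphs, the connectedness problem is polynomial for up to three districts and PSPACE-complete from four on. The two proofs point to the same reason for this threshold. Among three districts, at most one at a time can contain a cycle that separates the others, and the resulting changes of topology are arranged in a tree. With four districts there is room for two nested separating cycles, and our reduction computes by interrupting them in turn.

Several questions remain. Our reduction uses many pins of each color, so it does not settle Disjoint Paths Reconfiguration for a fixed number of at least four paths in planar graphs. We have not optimized the running time for $k\leq3$, and we do not know whether the diameter can reach $2^{\Omega(n)}$ for planar graphs and fixed $k$. Finally, the sequences we construct need not be shortest, and our results do not address the question in~\cite{Source} about shortest switch sequences in planar graphs.

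\end{document}
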